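\documentclass[a4paper,12pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}[theorem]{Condition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\hu}{\widehat{u}}
\newcommand{\bq}{\mathbf{q}}
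\newcommand{\Leb}{\operatorname{Leb}}

\begin{document}
\title{Selfdecomposable Volterra Fields and Minimal Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when the selfdecomposability of a Volterra field forces
that of the L\'evy basis driving it. The main tool is the
$\sigma$-algebra generated by the ratios of the kernel functions. We
first characterize, with no assumption on the kernel or the basis, the
Volterra fields in each Urbanik class. We then show that the field and
the basis lie in the same classes when the kernel is minimal in the
sense of Hardin, and that this condition cannot be weakened. For
factorizable bases with a moment of positive order we find the exact
condition as well. Next, we prove that a moving average with an
arbitrary non-zero kernel is selfdecomposable if and only if its basis
is. Finally, we ask how many points of the field are needed to decide
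the matter. Three suffice when the ambit set is bounded, two need not,
and for general kernels no finite number does.

\medskip\noindent\textit{AMS Subject Classification:} 60E07, 60G51, 60G60
\end{abstract}

\section{Introduction}

A probability law is selfdecomposable (SD) when each of its
contractions is a convolution factor of it. These laws arose in
L\'evy's work on limits of normed sums, and \citet{Urb72} refined them
into a chain of classes
$\mathrm{SD}=\bL_0\supset\bL_1\supset\dots\supset\bL_\infty$. Their use
in modelling rests on the fact that they are the stationary laws of
L\'evy-driven Ornstein-Uhlenbeck (OU) processes, see \citet{Wol82} and
\citet{JV83}. Integration against a kernel can thus produce
selfdecomposability which the noise does not have.

Whole processes behave differently. \citet{BNMS06} showed that an OU
process is SD, as a process, only if its driving process is, and
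\citet{CM11} studied the same question for fractional L\'evy processes.
The general problem was taken up by \citet{BNSS17}, for Volterra fields
\begin{equation}\label{eq:X}
X_u=\int_{\cS}f(u,s)\,L(ds),\qquad u\in U,
\end{equation}
driven by a L\'evy basis $L$. They proved that $X$ belongs to $\bL_m$
whenever $L$ does, and that the converse holds if the functions
$f(u,\cdot)$ span a dense subspace of the Musielak-Orlicz space of
integrands (their Theorem~4.8; we use the numbering of the arXiv
version). For moving averages, $f(u,s)=g(u-s)$, they require $g$ to be
integrable with a Fourier transform that never vanishes (their
Theorem~4.12). This relies on the invertibility theorem of
\citet{Sau20}, which in its final form also assumes that the space of
integrands is equivalent to an Orlicz space. To our knowledge these are
the most general results available.

Those arguments recover $L$ from $X$ by linear operations, which is
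more than the problem calls for. A jump of size $x$ at the point $s$
adds the path $xf(\cdot,s)$ to the field, and selfdecomposability
concerns the dilations of such paths. What matters is therefore whether
$s$ can be read from $f(\cdot,s)$ when the latter is known only up to a
scalar. This is the minimality property introduced by \citet{Har82} for
stable processes and studied further by \citet{Ros06}. A counterpart
for Poisson integrals, with a uniqueness theorem, is due to
\citet{KS16}. We borrow the notion from that literature, and the view
of the L\'evy measure as a measure on paths from \citet{Ros18}. We show
that minimality is the exact replacement for the density condition. For
moving averages it always holds, so that both the integrability and the
Fourier assumption disappear.

In applications one often has access only to marginals of low
dimension. \citet{Sat98} constructed a law which is not SD although all
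its lower-dimensional projections are, and one may ask whether the
rigid structure of a moving average excludes such behaviour. The answer
turns out to depend on the ambit set $\{g\neq0\}$. If it is bounded,
the three-dimensional marginals decide whether $L$ is SD, and three is
the best possible number. If it only has finite measure, no dimension
need be large enough.

Section~\ref{sec:back} collects the facts on L\'evy bases and Urbanik
classes that we use. Section~\ref{sec:volt} contains the criterion for
general Volterra fields and the exact conditions on the kernel, first
for arbitrary and then for factorizable bases. Moving averages, fields
with stationary increments and integrated fields are treated in
Section~\ref{sec:ma}, and marginals in Section~\ref{sec:marg}.
Section~\ref{sec:concl} sums up, and one construction is deferred to
the appendix.

\section{Background}\label{sec:back}

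Here we fix notation and restate selfdecomposability as a family of
inequalities between measures. Throughout, $\R_0=\R\setminus\{0\}$ and
$m\in\{0,1,\dots,\infty\}$.

\subsection{L\'evy bases and Volterra fields}

Let $\cR$ be a $\delta$-ring of subsets of $\cS$ containing a sequence
that increases to $\cS$. Put $\cB_\cS=\sigma(\cR)$, and fix a non-zero
measure $c$ on $\cB_\cS$ which is finite on $\cR$. A \emph{L\'evy
basis} with control measure $c$ and quadruplet $(\gamma,b,\rho,c)$ is
an independently scattered random measure $(L(A))_{A\in\cR}$ such that
$\log\E e^{i\theta L(A)}=\int_A\psi(\theta,s)c(ds)$, where
\[
\psi(\theta,s)=i\theta\gamma(s)-\tfrac12\theta^2b^2(s)
+\int_{\R_0}\bigl[e^{i\theta x}-1-i\theta\tau(x)\bigr]\rho(s,dx)
\]
and $\tau(x)=x/(1\vee|x|)$. The infinitely divisible (ID) law with
cumulant function $\psi(\cdot,s)$ is the \emph{seed} at $s$, and we
call $\eta(dx\,ds)=\rho(s,dx)c(ds)$ the \emph{jump measure} of $L$. The
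basis is \emph{factorizable} if the seed does not depend on $s$. It is
\emph{homogeneous} if, in addition, $\cR$ consists of the bounded Borel
subsets of $\R^d$ and $c=\Leb$.

By \citet[Proposition~2.6 and Theorem~2.7]{RR89}, a measurable function
$h$ is $L$-integrable if and only if the three functions
\begin{equation}\label{eq:int}
\Bigl|\gamma h+\int[\tau(xh)-h\tau(x)]\rho(\cdot,dx)\Bigr|,\qquad
b^2h^2,\qquad \int 1\wedge(xh)^2\,\rho(\cdot,dx)
\end{equation}
are $c$-integrable, and then $\int h\,dL$ has cumulant function
$\int\psi(\theta h(s),s)c(ds)$.

A \emph{kernel} is a family $f(u,\cdot)$, $u\in U$, of measurable
functions, where $U$ is an arbitrary set. We say that $L$
\emph{integrates} $f$ if all of them are $L$-integrable, and then $X$
denotes the field \eqref{eq:X}. For finite $\hu\subset U$ put
$f_{\hu}(s)=(f(u,s))_{u\in\hu}$. The vector $X_{\hu}=(X_u)_{u\in\hu}$
is ID with L\'evy measure
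\begin{equation}\label{eq:nu}
\nu_{\hu}(B)=\eta\{(x,s):xf_{\hu}(s)\in B\},\qquad
B\in\cB(\R^{\hu}\setminus\{0\}).
\end{equation}

\subsection{Urbanik classes and dilations}

Let $\bL_{-1}=\mathrm{ID}$. For finite $m$, a random vector or field
$X$ belongs to $\bL_m$ if for every $q>1$ it is distributed as
$q^{-1}X+V$, with $V\in\bL_{m-1}$ independent of $X$. The class
$\bL_\infty$ is the intersection of these classes. A field, and in
particular a L\'evy basis, is in $\bL_m$ if and only if all its
finite-dimensional marginals are, see \citet[Section~3.2]{BNSS17}.

Let $\nu$ be a measure on $\R^n\setminus\{0\}$, or on $\R_0\times\cS$
with dilations acting on the first coordinate. Put
$\Delta_q\nu(B)=\nu(B)-\nu(qB)$, and
$\Delta_\bq=\Delta_{q_0}\cdots\Delta_{q_j}$ for
$\bq=(q_0,\dots,q_j)\in(1,\infty)^{j+1}$. When $\nu$ is infinite,
$\Delta_\bq\nu\ge0$ means that, after expanding the product, the sum of
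the terms with a minus sign is a measure dominated by the sum of the
others. We say that $\nu$ has \emph{property $(D_m)$} if
$\Delta_\bq\nu\ge0$ for all such $\bq$ with $j\le m$.

If $X$ is an ID vector with Gaussian covariance $\Sigma$ and L\'evy
measure $\nu$, then the cofactor $V$ must have Gaussian covariance
$(1-q^{-2})\Sigma$ and L\'evy measure $\Delta_q\nu$. By induction we
obtain the classical criterion: $X\in\bL_m$ if and only if $\nu$ has
$(D_m)$.

Two elementary facts will be used repeatedly.
\begin{itemize}
\item[(F1)] Property $(D_m)$ is preserved by countable sums, by
restriction to dilation-invariant sets, and by measurable maps that
commute with dilations.
\item[(F2)] If $\nu_1\le\nu_2$ on a generating semiring on which
$\nu_2$ is $\sigma$-finite, then $\nu_1\le\nu_2$. Indeed, $\nu_2$
coincides with the outer measure built from the semiring.
\end{itemize}

\begin{lemma}\label{lem:basis}
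A L\'evy basis $L$ is in $\bL_m$ if and only if $\eta$ has $(D_m)$. In
that case every Volterra field driven by $L$ is in $\bL_m$.
\end{lemma}

\begin{proof}
If $L\in\bL_m$, the required inequalities hold on the rectangles
$B\times A$, $A\in\cR$, because $\eta(\cdot\times A)$ is the L\'evy
measure of $L(A)$. They extend by (F2). If $\eta$ has $(D_m)$, then so
has every $\nu_{\hu}$, by \eqref{eq:nu} and (F1). This applies to all
Volterra fields, including $L$ itself.
\end{proof}

The second assertion is Proposition~4.5 of \citet{BNSS17}. The rest of
the paper concerns its converse.

\section{Selfdecomposability of Volterra fields}\label{sec:volt}

We begin by finding out which part of the basis is visible in the
field. The conditions on the kernel are then derived from the answer.

\subsection{A criterion in terms of ratios}

For $u,v\in U$ let $S_u=\{s:f(u,s)\ne0\}$, and define
$r_{v,u}=f(v,\cdot)/f(u,\cdot)$ on $S_u$ and $r_{v,u}=0$ elsewhere. The
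\emph{ratio $\sigma$-algebra} of $f$ is
\[
\cG_f=\sigma(r_{v,u}:u,v\in U).
\]
It contains each $S_u$, since $r_{u,u}=\ind_{S_u}$. For $A\in\cB_\cS$
we write $X_u(A)=\int_Af(u,s)L(ds)$.

\begin{theorem}\label{thm:crit}
Let $L$ be any L\'evy basis that integrates $f$. Then $X\in\bL_m$ if
and only if the real random variable $X_u(A)$ is in $\bL_m$ for all
$u\in U$ and $A\in\cG_f$.
\end{theorem}

\begin{proof}
Let $\eta_u$ be the image of $\eta|_{\R_0\times S_u}$ under
$(x,s)\mapsto(xf(u,s),s)$. Then $\eta_u(\cdot\times A)$ is the L\'evy
measure of $X_u(A)$.

Suppose that $X\in\bL_m$. Fix $u$, a vector $\bq$ of length at most
$m+1$, and a Borel set $B\subset\R_0$ bounded away from zero. Then
$A\mapsto\Delta_\bq\eta_u(B\times A)$ is a finite signed measure. Let
$A\in\sigma(r_{v,w}:v,w\in\hu)$ for a finite set $\hu$ containing $u$.
We can write $A=\{f_{\hu}\in C\}$, where $C$ is a Borel set invariant
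under multiplication by non-zero scalars. By \eqref{eq:nu},
\[
\Delta_\bq\eta_u(B\times A)
=\Delta_\bq\nu_{\hu}\{y\in C:y_u\in B\}\ge0 .
\]
The sets $A$ of this form make up an algebra generating $\cG_f$, so the
inequality holds on $\cG_f$ by the Monotone Class Theorem. Hence
$X_u(A)\in\bL_m$ for all $A\in\cG_f$.

Conversely, assume that all these variables are in $\bL_m$. By (F2),
each $\eta_u$ has $(D_m)$ as a measure on $\cB(\R_0)\otimes\cG_f$.
Given $\hu=\{u_1,\dots,u_n\}$, put
$A_k=S_{u_k}\setminus\bigcup_{i<k}S_{u_i}\in\cG_f$. Then $\nu_{\hu}$ is
the sum over $k$ of the images of $\eta_{u_k}|_{\R_0\times A_k}$ under
the maps
\[
(y,s)\longmapsto y\,\bigl(r_{u_1,u_k}(s),\dots,r_{u_n,u_k}(s)\bigr).
\]
These maps are $\cB(\R_0)\otimes\cG_f$-measurable, so $\nu_{\hu}$ has
$(D_m)$ by (F1).
\end{proof}

\subsection{The exact condition on the kernel}

Theorem~\ref{thm:crit} points to the following condition, which is that
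of \citet{Har82}. It involves only the kernel and the null sets of $c$.

\begin{condition}[Minimality]\label{cond:min}\leavevmode
\begin{itemize}
\item[(M1)] There is no set of positive $c$-measure on which every
$f(u,\cdot)$ vanishes $c$-a.e.
\item[(M2)] Every set in $\cB_\cS$ differs from a set in $\cG_f$ by a
$c$-null set.
\end{itemize}
\end{condition}

Since $c$ is $\sigma$-finite, (M1) means that countably many of the
sets $S_u$ cover $\cS$ up to a null set.

\begin{theorem}\label{thm:main}
Let $f$ be a kernel.
\begin{enumerate}
\item[(i)] Suppose that $f$ is minimal. Then for every $m$ and every
L\'evy basis $L$ that integrates $f$, we have $X\in\bL_m$ if and only
if $L\in\bL_m$.
\item[(ii)] Suppose that $f$ is not minimal. Let $L_0$ be any L\'evy
basis that integrates $f$ and whose seeds have non-zero L\'evy measure
$c$-a.e. Then there is a L\'evy basis $L$ with control measure $c$
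which integrates $f$, is not SD, and generates a field with the same
law as that generated by $L_0$.
\end{enumerate}
\end{theorem}

Minimality is therefore necessary and sufficient for the implication
$X\in\bL_m\Rightarrow L\in\bL_m$, as soon as $f$ is integrated by one
basis in $\bL_m$ with jumps almost everywhere. For instance, a
symmetric $\alpha$-stable basis serves for all $m$ when
$f(u,\cdot)\in\cL^\alpha(c)$ for all $u$ and some $\alpha\in(0,2)$. For
the proof we need a way of moving jumps from one place to another.

\begin{lemma}\label{lem:move}
Let $L_0$ have jump measure $\eta_0$. Let $\alpha\le\eta_0$ and $\beta$
be finite measures on $\R_0\times\cS$ whose second marginals are
absolutely continuous with respect to $c$. Then there is a L\'evy basis
$L$ with control measure $c$ and jump measure $\eta_0-\alpha+\beta$,
having the same integrable functions $h$ as $L_0$, such that
\[
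\log\E e^{i\int h\,dL}=\log\E e^{i\int h\,dL_0}
+\int(e^{ixh(s)}-1)(\beta-\alpha)(dx\,ds).
\]
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(s,dx)c(ds)$ and $\beta=\beta(s,dx)c(ds)$. Keep the
Gaussian part of $L_0$ and add $\int\tau(x)(\beta-\alpha)(s,dx)$ to its
drift. Each function in \eqref{eq:int} changes by at most
$(\alpha+\beta)(s,\R_0)$, which is $c$-integrable. The formula follows
from the expression for $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) In view of Lemma~\ref{lem:basis}, we may assume that $X\in\bL_m$
and must show that $\eta$ has $(D_m)$. By Theorem~\ref{thm:crit} and
(M2), $X_u(A)\in\bL_m$ for all $A\in\cB_\cS$. By (F2), $\eta_u$ has
$(D_m)$ on $\cB(\R_0)\otimes\cB_\cS$. Its image under
$(y,s)\mapsto(y/f(u,s),s)$ is $\eta|_{\R_0\times S_u}$, which thus has
$(D_m)$ too. By (M1), $\cS$ is up to a null set a countable disjoint
union of subsets of the $S_u$, and (F1) completes the argument.

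(ii) Suppose first that (M1) fails. Then it fails on some $A\in\cR$,
and we apply Lemma~\ref{lem:move} with $\alpha=0$ and
$\beta=\delta_1\otimes c|_A$. The law of the field is unchanged. The
L\'evy measure of $L(A)$ has an atom at $1$. Under $(D_0)$ it would
have an atom at every point of $(0,1)$, which is impossible.

Suppose now that (M1) holds and that $A\in\cB_\cS$ violates (M2). Take
a probability measure $P$ equivalent to $c$, and let
$\chi=P(A\mid\cG_f)$. The set $\{\chi=1\}$ belongs to $\cG_f$ and is
contained in $A$ up to a null set. Hence $A\cap\{\chi<1\}$ is not null.
By (M1) there is $u$ such that $c(A\cap D)>0$, where
\[
D=S_u\cap\{\chi<1\}\in\cG_f .
\]
The L\'evy measure $\lambda$ of $\int_{A\cap D}f(u,s)L_0(ds)$ is
non-zero, so $\lambda(t(2,\infty))>0$ for some $t\in\R_0$. Let $\alpha$
be the restriction of $\eta_0$ to
\[
\{(x,s):s\in A\cap D,\ xf(u,s)\in t(1,2]\}.
\]
This measure is finite. Its image under $(x,s)\mapsto(xf(u,s),s)$,
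restricted to $\cB(\R_0)\otimes\cG_f$, can be disintegrated as
$\kappa(s,dy)P(ds)$, where $\kappa$ is $\cG_f$-measurable and vanishes
for $s\notin D$. Let $\beta$ be the image of
\[
\frac{\ind_{D\setminus A}(s)}{1-\chi(s)}\,\kappa(s,dy)P(ds)
\]
under $(y,s)\mapsto(y/f(u,s),s)$. Conditioning on $\cG_f$ shows that
$\beta$ is finite and that
\[
\int F(xf(u,s),s)\,\beta(dx\,ds)=\int F(xf(u,s),s)\,\alpha(dx\,ds)
\]
for all bounded $\cB(\R_0)\otimes\cG_f$-measurable $F$. Let $L$ be
given by Lemma~\ref{lem:move}. The choice
$F(y,s)=\exp\{iy\sum_k\theta_kr_{u_k,u}(s)\}-1$ shows that $L$ and
$L_0$ generate fields with the same finite-dimensional laws.

Since $\beta$ does not charge $\R_0\times A$, the L\'evy measure of
$\int_{A\cap D}f(u,s)L(ds)$ is $\lambda$ with the interval $t(1,2]$
removed. It vanishes on that interval but not on all of its dilates
$2^kt(1,2]$, $k\ge1$, and so it violates $(D_0)$. By
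Lemma~\ref{lem:basis}, $L$ is not SD.
\end{proof}

\begin{remark}
Part (i) contains Theorem~4.8 of \citet{BNSS17}. Discard the set where
the seed is zero. Their Condition~4.6 then gives, on passing to a
subsequence, that each $\ind_A$, $A\in\cR$, is an a.e.\ limit of linear
combinations of the $f(v,\cdot)$. This implies (M1). Dividing by
$f(u,\cdot)$ on $S_u$, we find that $\ind_A/f(u,\cdot)$ is there an
a.e.\ limit of $\cG_f$-measurable functions. So $A\cap S_u$ belongs to
$\cG_f$ up to a null set, and (M2) follows. Example~\ref{ex:fejer}
shows that minimality is strictly weaker.
\end{remark}

Minimality is usually checked by the next lemma. Criteria of this kind
are familiar from the stable theory, see \citet{Ros06}, and we include
a proof of the version we need.

\begin{lemma}\label{lem:inj}
Let $\cS$ and $U$ be standard Borel spaces, $\mu$ a $\sigma$-finite
measure on $U$, and $f$ jointly measurable. Suppose that the functions
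$f(\cdot,s)$, for $s$ outside a $c$-null set, are non-zero and pairwise
non-proportional as elements of $\cL^0(\mu)$. Then $f$ is minimal.
\end{lemma}

\begin{proof}
We may remove the null set and assume that $\mu$ and $c$ are
probability measures. Fubini's theorem gives (M1). Let $(E_k)$ be a
countable algebra generating the Borel sets of $U\times U$, and put
\[
\Psi_k(s)=\int_{E_k}\arctan r_{v,u}(s)\,\mu(dv)\mu(du).
\]
By Fubini's theorem, $\Psi_k$ is orthogonal in $\cL^2(c)$ to every
function orthogonal to $\cL^2(\cG_f,c)$. It is therefore a.e.\ equal to
a $\cG_f$-measurable function.

Let $\Psi=(\Psi_k)_k$ and suppose that $\Psi(s)=\Psi(s')$. Then
$r_{v,u}(s)=r_{v,u}(s')$ for almost all $(v,u)$. Choosing $u$ with
$f(u,s)\neq0$ for which this holds for almost all $v$, we see that
$f(\cdot,s)$ is a multiple of $f(\cdot,s')$. Hence $s=s'$. An injective
Borel map between standard Borel spaces takes Borel sets to Borel sets
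\citep[Corollary~15.2]{Kec95}. Thus $\Psi$ generates $\cB_\cS$, which
proves (M2).
\end{proof}

\begin{example}[OU processes on an interval]\label{ex:ou}
Let $U=[0,1]$, $\cS=(-\infty,1]$ and
$f(u,s)=e^{-(u-s)}\ind_{\{s\le u\}}$. Then $\cG_f$ is generated by
$(-\infty,0]$ and the Borel subsets of $(0,1]$, so $f$ is not minimal
for $c=\Leb$. By Theorem~\ref{thm:crit} and the proof of
Theorem~\ref{thm:main}(i), $X\in\bL_m$ if and only if both $X_0$ and
the restriction of $L$ to $(0,1]$ are in $\bL_m$. When $L$ is
factorizable, this is still equivalent to $L\in\bL_m$.
\end{example}

\subsection{Factorizable bases}

The last example shows that less than minimality is needed when all
seeds are equal. In this part we find the exact condition under a
moment assumption.

Fix $p\in(0,2]$, put $w(x)=x^2\wedge|x|^p$, and assume that
$f(u,\cdot)\in\cL^p(c)\cap\cL^2(c)$ for all $u$. Let $\mathfrak F_p$ be
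the class of factorizable bases with $\int w\,d\rho<\infty$, centered
if $p>1$. Note that
\begin{equation}\label{eq:w}
w(xr)\le w(x)(r^2\vee|r|^p).
\end{equation}
Every $L\in\mathfrak F_p$ integrates $f$. For the last two functions in
\eqref{eq:int} this is clear from \eqref{eq:w}. If $p>1$, the first is
$|\int[\tau(xh)-xh]\rho(dx)|\le\int w(xh)\rho(dx)$. If $p\le1$,
splitting the integral at $|x|=1$ bounds it by a multiple of
$|h|^p+h^2$.

For finite $\hu\subset U$ and a continuous function $\phi\ge0$ with
compact support in $\R^{\hu}\setminus\{0\}$, define
\[
K_\phi(x)=\frac1{w(x)}\int_\cS\phi(xf_{\hu}(s))\,c(ds),\qquad x\in\R_0 .
\]
As $\phi(y)$ is at most a multiple of $\sum_uw(y_u)$, dominated
convergence and \eqref{eq:w} show that $K_\phi$ belongs to
$C_0^+(\R_0)$, the cone of non-negative continuous functions on $\R_0$
that tend to zero at $0$ and at $\pm\infty$. Let $\cK_f$ be the convex
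cone generated by all the $K_\phi$.

\begin{theorem}\label{thm:fact}
Let $m<\infty$. The implication $X\in\bL_m\Rightarrow L\in\bL_m$ holds
for all $L\in\mathfrak F_p$ if and only if $\cK_f$ is uniformly dense
in $C_0^+(\R_0)$. In particular, its validity does not depend on $m$.
\end{theorem}

\begin{proof}
Let $\sigma$ be a signed Radon measure on $\R_0$ with
$\int w\,d|\sigma|<\infty$. Define $\Upsilon_{\hu}\sigma$ by the
right-hand side of \eqref{eq:nu}, with $\sigma\otimes c$ in place of
$\eta$. The operator $\Upsilon_{\hu}$ commutes with dilations, and
$\int\phi\,d\Upsilon_{\hu}\sigma=\int K_\phi w\,d\sigma$. Hence
$\Upsilon_{\hu}\sigma\ge0$ for all $\hu$ if and only if the finite
measure $w\sigma$ is non-negative on $\cK_f$. If $\cK_f$ is dense, this
forces $\sigma\ge0$, and taking $\sigma=\Delta_\bq\rho$ proves
sufficiency.

If $\cK_f$ is not dense, the Hahn-Banach Theorem provides such a
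$\sigma$, with negative part $\sigma^-\ne0$ and with
$\Upsilon_{\hu}\sigma\ge0$ for all $\hu$. Choose $t>0$ such that
$|\sigma|$ does not charge the grid $\{\pm t2^k:k\in\Z\}$. Let
$\sigma'$ be the image of $\sigma^-$ under the map that rounds away
from zero to the nearest grid point, and put $\sigma_1=\sigma+\sigma'$.
Then $\int w\,d|\sigma_1|<\infty$ and $\Upsilon_{\hu}\sigma_1\ge0$.
Since $\sigma'$ and $\sigma$ are mutually singular, $\sigma_1$ still
has a non-zero negative part. Moreover, its tails $\sigma_1(x,\infty)$
and $\sigma_1(-\infty,-x)$ are non-negative for all $x>0$.

Consider the operator $J\sigma(B)=\int_1^\infty\sigma(rB)\,dr/r$, which
is the action on L\'evy measures of the integral mapping of
\citet{JV83}. By \eqref{eq:w},
$\int w\,d|J\sigma|\le p^{-1}\int w\,d|\sigma|$. The density of
$J\sigma_1$ at $\pm x$ is the corresponding tail of $\sigma_1$ divided
by $x$, so $J\sigma_1\ge0$. Thus $\rho=J^{m+1}\sigma_1$ is the L\'evy
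measure of the seed of some $L\in\mathfrak F_p$. Now
\[
\Delta_qJ\sigma(B)=\int_1^q\sigma(rB)\,\frac{dr}r .
\]
Applied to $\nu_{\hu}=J^{m+1}\Upsilon_{\hu}\sigma_1$, this identity
shows that $X\in\bL_m$. It also shows that
$(\log q)^{-m-1}\Delta_q^{m+1}\rho\to\sigma_1$ vaguely as
$q\downarrow1$. Hence $\rho$ does not have $(D_m)$, and $L\notin\bL_m$.
\end{proof}

\section{Moving averages and related fields}\label{sec:ma}

We turn to the stationary case. Let $L$ be a homogeneous L\'evy basis
on $\R^d$ and $g$ an $L$-integrable Borel function, and consider
\begin{equation}\label{eq:ma}
X_u=\int_{\R^d}g(u-s)\,L(ds),\qquad u\in\R^d .
\end{equation}

\begin{theorem}\label{thm:ma}
Suppose that $g$ is not a.e.\ zero. Then the field \eqref{eq:ma} is in
$\bL_m$ if and only if $L$ is.
\end{theorem}

\begin{proof}
If $\rho=0$, both fields are Gaussian and belong to every class.
Otherwise, the last condition in \eqref{eq:int} gives
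\begin{equation}\label{eq:level}
\Leb\{|g|>\varepsilon\}<\infty\qquad\text{for all }\varepsilon>0 .
\end{equation}
If two distinct translates of $g$ were proportional a.e., we would have
$|g(\cdot+h)|\ge|g|$ a.e.\ for some $h\neq0$. Choose $\varepsilon>0$
and a set $E\subset\{|g|>\varepsilon\}$ of positive measure and of
diameter less than $|h|$. The disjoint sets $E+kh$, $k\ge0$, would all
lie in $\{|g|>\varepsilon\}$ up to null sets, contradicting
\eqref{eq:level}. So the kernel is minimal by Lemma~\ref{lem:inj}, and
Theorem~\ref{thm:main} applies.
\end{proof}

The proof shows that homogeneity can be dropped when $g$ satisfies
\eqref{eq:level} and $c=\Leb$. We record two further consequences.

\begin{corollary}\label{cor:inc}
Let $L$ be homogeneous, and let $Y$ be a Volterra field driven by $L$
with kernel $g(u-s)-g_0(-s)$, where $g$ is not a.e.\ constant. Then
$Y\in\bL_m$ if and only if $L\in\bL_m$.
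\end{corollary}

\begin{proof}
By Fubini's theorem there is $h$ such that $g(\cdot+h)-g$ is not a.e.\
zero. If $Y\in\bL_m$, then so is its linear image $(Y_{u+h}-Y_u)_u$,
which is a moving average with this kernel. Apply Theorem~\ref{thm:ma}
and, for the converse, Lemma~\ref{lem:basis}.
\end{proof}

\begin{corollary}\label{cor:integ}
Let $g\in\cL^1(\R^d)$ be non-zero, and let $\mu$ be a finite measure
equivalent to $\Leb$. Then the kernel $f(A,s)=\int_Ag(u-s)\mu(du)$,
$A\in\cB(\R^d)$, is minimal.
\end{corollary}

\begin{proof}
For almost every $s$ the measure $g(u-s)\mu(du)$ is finite, and it is
determined by its values on rational boxes. As $g$ satisfies
\eqref{eq:level}, these measures are non-zero and pairwise
non-proportional. Apply Lemma~\ref{lem:inj} with counting measure on
the set of rational boxes.
\end{proof}

This is the kernel of the integrated field $\int_AX_u\,\mu(du)$. So the
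Fourier assumption can also be removed from Theorem~5.4 of
\citet{BNSS17}, provided only that $g\ne0$.

\begin{example}[Band-limited kernels]\label{ex:fejer}
The Fourier transform of $g(t)=(\sin t/t)^2$ vanishes outside $[-2,2]$,
so the translates of $g$ are not total in $\cL^2(\R)$. If $L$ has a
Gaussian part, convergence in the Musielak-Orlicz space implies
convergence in $\cL^2(\R)$, and the density condition fails.
Nevertheless, $X\in\bL_m$ if and only if $L\in\bL_m$.
\end{example}

\begin{example}[Fractional L\'evy motions]
Corollary~\ref{cor:inc} applies to the kernel
$(u-s)_+^\alpha-(-s)_+^\alpha$ for every $\alpha$ and every L\'evy
process for which the integrals exist. In particular, $L$ need not be
centered or square-integrable.
\end{example}

\section{Finite-dimensional marginals of moving averages}\label{sec:marg}

The one-dimensional marginals of an OU process are always SD, so they
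say nothing about the selfdecomposability of $L$. In this section we
ask which dimension does. The basis is homogeneous throughout, and $X$
is given by \eqref{eq:ma}.

\begin{theorem}\label{thm:marg}
Let $d\ge1$.
\begin{enumerate}
\item[(i)] Suppose that $\{g\ne0\}$ is bounded and has positive
measure, or that $d=1$ and $\{g\neq0\}=(0,\infty)$ up to a null set. If
all three-dimensional marginals of $X$ are in $\bL_m$, then
$L\in\bL_m$.
\item[(ii)] There are a non-zero kernel $g$ with bounded support and a
basis $L\notin\mathrm{SD}$ such that all two-dimensional marginals of
$X$ are in $\bL_\infty$.
\item[(iii)] There is a kernel $g\colon\R^d\to\{-1,0,1\}$, with
$0<\int|g|<\infty$, having the following property. For every $n$ there
is a basis $L\notin\mathrm{SD}$ such that all $n$-dimensional marginals
of $X$ are in $\bL_\infty$.
\end{enumerate}
\end{theorem}

\subsection{Three points suffice}

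The idea is to use two points to localize the noise, and the third to
read it.

\begin{proof}[Proof of Theorem~\ref{thm:marg}(i)]
We first find points $h_k$ and $s_*$, and sets
$D_k\in\sigma(S_0,S_{h_k})$ of positive measure, such that
$\sup_{s\in D_k}|s-s_*|\to0$. Note that $S_h=S_0+h$. In the half-line
case we change $g$ on a null set and take $D_k=S_{1/k}\setminus S_0$
and $s_*=0$.

In the bounded case, let $F$ be the support of $\Leb|_{S_0}$. It is
compact, and after changing $g$ on a null set it contains $S_0$. Choose
$s_*,s_*'\in F$ at maximal distance, and put $h_*=s_*-s_*'$. If both
$s$ and $s-h_*$ are in $F$, the parallelogram law gives
\[
2|s-s_*|^2+2|h_*|^2=|s-s_*'|^2+|s-h_*-s_*|^2\le2|h_*|^2 .
\]
Thus $F\cap(F+h_*)=\{s_*\}$. On the other hand, for $\varepsilon>0$,
\[
\int_{|h-h_*|<2\varepsilon}\Leb(S_0\cap S_h)\,dh\ge
\Leb(S_0\cap B(s_*,\varepsilon))\Leb(S_0\cap B(s_*',\varepsilon))>0 .
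\]
So there are $h_k\to h_*$ such that $D_k=S_0\cap S_{h_k}$ has positive
measure. By compactness of $F$, these sets shrink to $s_*$.

Theorem~\ref{thm:crit}, applied with $U=\{0,h_k,v\}$, shows that
$X_v(D_k)\in\bL_m$ for all $v$. Fix $\bq$ of length at most $m+1$ and a
half-open interval $B$ with rational endpoints, bounded away from zero.
Put
\[
H_B(t)=(\Delta_\bq\rho)(B/g(t))
\]
when $g(t)\neq0$, and $H_B(t)=0$ otherwise. This function is
integrable, because the L\'evy measure of $X_0$ is finite on the
dilates of $B$. Property $(D_m)$ for $X_v(D_k)$ says that
$(H_B*\ind_{D_k})(v)\ge0$. Since
$H_B*\ind_{D_k}/\Leb(D_k)\to H_B(\cdot-s_*)$ in $\cL^1$, we get
$H_B\ge0$ a.e. There are countably many $B$, so we can choose one $t$
with $g(t)\ne0$ such that $H_B(t)\ge0$ for all of them. By (F2),
$\Delta_\bq\rho\ge0$. Hence $L\in\bL_m$.
\end{proof}

\subsection{Balanced kernels}

The counterexamples use kernels whose sign cannot be recognized from a
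small number of values. For an integrable $g\colon\R^d\to\{-1,0,1\}$,
$u=(u_1,\dots,u_n)$ and $z\in\{-1,0,1\}^n\setminus\{0\}$, put
\[
N_u(z)=\Leb\{s:g(u_i+s)=z_i,\ i=1,\dots,n\}.
\]
These are multiple correlations of the level sets of $g$, of the kind
studied in reconstruction problems by \citet{JK03}. We call $g$
\emph{$n$-balanced} if there is a constant $C$ such that
$N_u(z)\le CN_u(-z)$ for all $u$ and $z$. Points may be repeated, so
the same inequality then holds for shorter tuples. If $g$ is
$n$-balanced on $\R$, then $g(t_1)\ind_{[0,1]^{d-1}}(t_2,\dots,t_d)$ is
$n$-balanced on $\R^d$, as one sees by fixing the last $d-1$
coordinates of $s$. It is therefore enough to construct examples for
$d=1$.

\begin{lemma}\label{lem:bal}
If $g$ is $n$-balanced, there is a homogeneous basis
$L\notin\mathrm{SD}$ such that all $n$-dimensional marginals of $X$ are
in $\bL_\infty$.
\end{lemma}

\begin{proof}
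By \eqref{eq:int}, $g$ is integrable with respect to every homogeneous
basis. Take $\rho(dx)=k(x)\,dx/|x|$, where
\[
k(x)=x^{-1/2}(1-x^{-1/2})^2,\qquad k(-x)=2Cx^{-1},\qquad x>0 .
\]
This is a L\'evy measure, and it violates $(D_0)$ because
$k(1)=0<k(2)$. The L\'evy measure of $(X_{u_1},\dots,X_{u_n})$ is
carried by the rays $\{rz:r>0\}$. On each of them its density with
respect to $dr/r$ is
\begin{multline*}
N_u(z)k(r)+N_u(-z)k(-r)\\
=N_u(z)(r^{-1/2}+r^{-3/2})+2[CN_u(-z)-N_u(z)]\,r^{-1}.
\end{multline*}
All coefficients are non-negative, and $\Delta_q$ multiplies
$r^{-\alpha}$ by $1-q^{-\alpha}>0$. So $(D_\infty)$ holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marg}(ii)]
Let $\lambda=4/5$. Put $g=0$ outside $(0,2)$, and
\[
g(t)=(-1)^k\quad\text{if }\lambda^{k+1}<\min(t,2-t)\le\lambda^k,\qquad
k=0,1,\dots
\]
Call the maximal subintervals of $(0,2)$ on which $g$ is constant
\emph{blocks}. Their signs alternate, their lengths are at most $2/5$,
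and each is at least $2/5$ times as long as either neighbour. We show
that $g$ is $2$-balanced. It suffices to consider $u=(0,h)$ with
$h\ge0$, and we write $N_h$ for $N_u$. Let $e=\pm1$.

Since $g(2-t)=g(t)$, we have $N_h(z_1,z_2)=N_h(z_2,z_1)$. This settles
$z=\pm(1,-1)$. Next, $N_h(0,e)=\Leb(\{g=e\}\cap(0,h))$, which for both
signs lies between two fixed positive multiples of $\min(h,1)$. It
remains to compare $N_h(1,1)$ with $N_h(-1,-1)$. Both vanish for
$h\ge2$.

We claim that $N_h(e,e)>0$ for $0\le h<2$. This is clear for $h=0$. For
$h>0$, let $I$ be the first block of sign $e$ whose right endpoint
exceeds $h$. If its left endpoint is at most $h$, then $I-h$ contains
an interval $(0,\varepsilon)$, and hence blocks of both signs.
Otherwise $h$ lies in the closure of the preceding block $I'$. The left
endpoint $x$ of $I-h$ then satisfies $0<x\le\Leb(I')\le2/5$, and
$\Leb(I)\ge2x/5$. So $I-h$ contains $(x,7x/5)\subset(0,1)$. As
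$7/5>1/\lambda$, this interval meets blocks of both signs in positive
length, and the claim follows.

The functions $h\mapsto N_h(e,e)$ are continuous. Moreover,
$g(\lambda^2t)=g(t)$ on $(0,1]$, so for $1\le h<2$ the ratio
$N_h(1,1)/N_h(-1,-1)$ is unchanged when $2-h$ is replaced by
$\lambda^2(2-h)$. It thus takes all its values on a compact subinterval
of $[0,2)$, and is bounded away from $0$ and $\infty$. Now apply
Lemma~\ref{lem:bal}.
\end{proof}

Part (iii) follows from Lemma~\ref{lem:bal} and the next proposition,
which is proved in the appendix.

\begin{proposition}\label{prop:bal}
There is a Borel function $g\colon\R\to\{-1,0,1\}$, with
$0<\int|g|<\infty$, which is $n$-balanced for every $n$.
\end{proposition}

\begin{remark}
By Theorem~\ref{thm:ma}, the basis in (iii) must depend on $n$. By (i),
the kernel must have unbounded support.
\end{remark}

\section{Conclusion}\label{sec:concl}

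Whether a Volterra field is SD is governed by the ratios of its kernel
functions. Minimality is the exact condition under which the property
passes back to the basis, and every non-zero moving average has it.
One case is not settled in the same form. For factorizable bases,
Theorem~\ref{thm:fact} assumes a moment of some order $p>0$, a kernel
in $\cL^p\cap\cL^2$, and $m<\infty$. Without these assumptions,
minimality remains sufficient and Theorem~\ref{thm:crit} decides each
individual field, but we do not have an exact condition on the kernel
alone.

\appendix
\section{Appendix}

We prove Proposition~\ref{prop:bal} by adding sparse random noise on
finer and finer scales. Identify $\{-1,0,1\}$ with the group $\Z_3$,
which respects the change of sign. Put
\[
a_1=\tfrac1{40},\qquad a_{j+1}=\frac{a_j}{2j},\qquad
\varepsilon_j(t)=a_j^2e^{-a_j|t|} .
\]
Let $\pi_{j,t}$ be the symmetric law on $\Z_3$ with
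$\pi_{j,t}(\pm1)=\varepsilon_j(t)$. All its values are at least
$\varepsilon_j(t)$, and differentiating their logarithms gives
\begin{equation}\label{eq:slow}
\pi_{j,t'}\le e^{a_j}\pi_{j,t}\qquad\text{for }|t-t'|\le1 .
\end{equation}
For $G\colon\R\to\Z_3$, $u\in\R^k$ and $z\in\Z_3^k$, define
\begin{align*}
P^G_u(z)&=\Leb\{s\in[0,1):G(u_i+s)=z_i,\ i=1,\dots,k\},\\
M^G_{j,u}(z)&=\int_0^1\prod_{i=1}^k\pi_{j,u_i}(z_i-G(u_i+s))\,ds .
\end{align*}
Thus $M^G_{j,u}$ is the convolution of $P_u^G$ with the symmetric law
$\bigotimes_i\pi_{j,u_i}$. Let $\kappa_j^n(G)$ be the supremum of
$M^G_{j,u}(z)/M^G_{j,u}(-z)$ over all $k\le n$, $u$ and $z$.

Suppose that $G$ vanishes outside $[-R,R)$. An index with $|u_i|>R+1$
contributes the factor $\pi_{j,u_i}(z_i)$, which cancels in the ratio.
So in the supremum we need only consider $u\in[-R-1,R+1]^k$. For such
$u$ we have $\varepsilon_j(R+1)^k\le M^G_{j,u}\le1$. In particular,
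$\kappa_j^n(G)<\infty$.

Call $G$ \emph{simple} if it has bounded support and is constant on the
cells $[l\delta,(l+1)\delta)$, $l\in\Z$, for some $\delta=2^{-i}$,
$i\ge0$.

\begin{lemma}\label{lem:step}
For every simple $G$ and $j\ge1$ there is a simple $G'$ such that
\[
\Leb\{G'\ne G\}\le10a_j\qquad\text{and}\qquad
\kappa_{j+1}^n(G')\le e^{(2j+1)a_j}\kappa_j^n(G)\quad\text{for all }n\le j .
\]
\end{lemma}

\begin{proof}
Let $\delta=2^{-i}$ be so small that $G$ is constant on the cells, and
write $[t]$ for the left endpoint of the cell containing $t$. Let $\xi$
be a random function which is constant on the cells, with independent
values, the value on the cell containing $t$ having law $\pi_{j,[t]}$.
Put $Z=G+\xi$.

\paragraph{Step 1: The expected frequencies.}
Let $k\le n\le j$ and $\kappa=e^{2ja_j}\kappa_j^n(G)$. If
$u\in(\delta\Z)^k$ has distinct entries, then
\[
\E P_u^Z(z)=\int_0^1\prod_i\pi_{j,[u_i+s]}(z_i-G(u_i+s))\,ds .
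\]
By \eqref{eq:slow}, this is within a factor $e^{ja_j}$ of
$M^G_{j,u}(z)$. Hence
\begin{equation}\label{eq:exp}
\E P_u^Z(z)\le\kappa\,\E P_u^Z(-z).
\end{equation}
If $u\in(\delta\Z)^k$ has repeated entries, then either both sides
vanish or the repetitions can be deleted. Finally, every function $W$
that is constant on the cells satisfies
\begin{equation}\label{eq:avg}
P^W_u=\frac1\delta\int_0^\delta P^W_{([u_1+t],\dots,[u_k+t])}\,dt,
\qquad u\in\R^k .
\end{equation}
So \eqref{eq:exp} holds for all $u\in\R^k$. It is preserved by
convolution with a symmetric law, whence
\begin{equation}\label{eq:expM}
\E M^Z_{j+1,u}(z)\le\kappa\,\E M^Z_{j+1,u}(-z).
\end{equation}

\paragraph{Step 2: Truncation.}
Let $R$ be an integer such that $G$ vanishes outside $[-R,R)$. Put
$\beta=\varepsilon_{j+1}(R+1)^j$ and $\theta=a_j/10$. Since
$ja_{j+1}=a_j/2$, the ratio $\varepsilon_j(R)/\beta$ tends to zero as
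$R\to\infty$. We fix $R$, independently of $\delta$, so that
$2j\varepsilon_j(R)\le\theta\beta$, and put $Z'=G+\xi\ind_{[-R,R)}$. At
each point, $Z'$ differs from $Z$ with probability at most
$2\varepsilon_j(R)$. Therefore, for $k\le j$ and all $u$ and $z$,
\begin{equation}\label{eq:trunc}
|\E P_u^{Z'}(z)-\E P_u^Z(z)|\le\theta\beta .
\end{equation}

\paragraph{Step 3: Choosing a realization.}
For $u\in(\delta\Z)^k$ with $k\le j$, the variable $P_u^{Z'}(z)$
depends on at most $j/\delta$ of the values of $\xi$. Changing one of
them changes it by at most $j\delta$. By the bounded differences
inequality of \citet{McD89}, it deviates from its mean by more than
$\theta\beta$ with probability at most
\[
2\exp\{-2\theta^2\beta^2/(j^3\delta)\}.
\]
The number of pairs $(u,z)$ with $k\le j$ and
$u\in(\delta\Z\cap[-R-2,R+2])^k$ is $O(\delta^{-j})$. So, for small
$\delta$, with probability greater than $1/2$ none of these deviations
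occurs. Also, $\E\Leb\{Z'\ne G\}\le2e^{a_j}\int\varepsilon_j\le5a_j$,
and so $\Leb\{Z'\ne G\}\le10a_j$ with probability at least $1/2$. Let
$G'$ be a realization of $Z'$ with both properties.

By \eqref{eq:avg} and \eqref{eq:trunc},
$|P_u^{G'}-\E P_u^Z|\le2\theta\beta$ for all $u\in[-R-1,R+1]^k$ with
$k\le j$. Convolving with a probability law preserves this bound, and
$\E M^Z_{j+1,u}\ge\beta$ for these $u$. Consequently
\[
1-2\theta\le M^{G'}_{j+1,u}(z)\big/\E M^Z_{j+1,u}(z)\le1+2\theta .
\]
Together with \eqref{eq:expM}, this gives
$\kappa^n_{j+1}(G')\le\kappa(1+2\theta)/(1-2\theta)\le e^{a_j}\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bal}]
Start from $g_1=\ind_{[0,1)}$, and obtain $g_{j+1}$ from $g_j$ by
Lemma~\ref{lem:step}. Since $\sum_j10a_j\le1/2$, there is a Borel
function $g$ with $\Leb\{g\ne g_j\}\to0$ and $1/2\le\int|g|\le3/2$. For
$j\ge n$,
\[
\kappa_j^n(g_j)\le C_n:=\kappa_n^n(g_n)
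\exp\Bigl\{\sum_{i\ge1}(2i+1)a_i\Bigr\}<\infty .
\]
As $\sup_t\varepsilon_j(t)\to0$, we have
$M^{g_j}_{j,u}(z)\to P^g_u(z)$ for each $u\in\R^n$ and $z$. Thus
$P^g_u(z)\le C_nP^g_u(-z)$. Summing this inequality over the tuples
$(u_1+l,\dots,u_n+l)$, $l\in\Z$, yields $N_u(z)\le C_nN_u(-z)$.
\end{proof}

\end{document}
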